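# The Ray–Singer norm of the refined analytic torsion from one operator identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Kappeler attached to every flat bundle over a closed oriented odd-dimensional manifold an element of the determinant line of its cohomology. They proved that it is independent of the metric and has Ray–Singer norm $e^{\pi\operatorname{Im}\eta}$. We give a short proof of both statements for arbitrary flat connections. We write down two mixed Laplacians whose product commutes with the differential, and take the superdeterminant of that product.

## 1. The theorems

### 1.1 Definitions

The definitions are those of [BK]. Let $M$ be a closed oriented manifold of dimension $n=2r-1$, and let $(E,\nabla)$ be a flat complex bundle. Let $(\Omega,d)$ be its de Rham complex and $H$ its cohomology. Fix a Riemannian metric $g$ and a Hermitian metric on $E$, not necessarily flat. Put
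$$\Gamma=i^r(-1)^{k(k+1)/2}*\ \text{ on $k$-forms},\qquad \mathcal B=\Gamma d+d\Gamma .$$
Then $\Gamma$ is a self-adjoint involution exchanging even and odd forms, and $\Gamma d\Gamma-d^*$ has order zero. The operator $\mathcal B$ commutes with $d$ and $\Gamma$ and has self-adjoint principal symbol. Its square $\mathcal B^2=(\Gamma d)^2+(d\Gamma)^2$ preserves degrees and has principal symbol $|\xi|^2$.

Fix $\lambda\ge0$. Let $\Omega=C\oplus W$ be the spectral decomposition of $\mathcal B^2$ into the parts with eigenvalues of modulus $\le\lambda$ and $>\lambda$. The space $C$ is finite dimensional. Put $W_-=W\cap\ker d$ and $W_+=\Gamma W_-$. The identity
$$w=(\Gamma d)^2\mathcal B^{-2}w+(d\Gamma)^2\mathcal B^{-2}w\qquad (w\in W)$$
shows that $W=W_++W_-$ and $W_-=dW$. The sum is direct because $\mathcal B$ kills $W_+\cap W_-$. In particular, $W$ is acyclic and $C$ has cohomology $H$.

**The large eigenvalues** contribute
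$$\operatorname{Det}_{\rm gr}(W)=\frac{\det_\theta(\mathcal B\,|\,W_+^{\rm ev})}{\det_\theta(-\mathcal B\,|\,W_-^{\rm ev})}.$$
These are zeta determinants, with arguments in $(\theta,\theta+2\pi)$ for a spectral cut $\theta\in(-\pi,0)$. Changing finitely many arguments by multiples of $2\pi$ does not change a zeta determinant, so the choice of $\theta$ is immaterial.

**The small eigenvalues** contribute an element of $\operatorname{Det}H=\bigotimes_j(\det H^j)^{(-1)^j}$. Put $q_k(x)=x(x+(-1)^k)/2$. Choose complements $A^j$ to $\ker d$ in $C^j$, and nonzero elements $a_j\in\det A^j$ and $h_j\in\det H^j$. The standard isomorphism $\phi_C:\operatorname{Det}C\to\operatorname{Det}H$, with the sign convention of [BK], is
$$\bigotimes_j(da_{j-1}\wedge h_j\wedge a_j)^{(-1)^j}\longmapsto(-1)^{\mathcal N(C)}\bigotimes_jh_j^{(-1)^j},\qquad \mathcal N(C)=\sum_jq_{j+1}(\dim A^j).$$
For any nonzero $c_j\in\det C^j$ with $c_{n-j}=\Gamma c_j$, set
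$$\rho(C)=(-1)^{\mathcal R(C)}\phi_C\Big(\bigotimes_jc_j^{(-1)^j}\Big),\qquad\mathcal R(C)=\sum_{j<r}q_{r+j}(\dim C^j).$$

**The eta invariant.** Summing over the eigenvalues of $\mathcal B|\Omega^{\rm ev}$ with algebraic multiplicities, put
$$\eta(s)=\sum_{\operatorname{Re}\mu>0}\mu^{-s}-\sum_{\operatorname{Re}\mu<0}(-\mu)^{-s}.$$
This function is meromorphic and regular at $0$ [Gi]. Set $\eta_g=\frac12(\eta(0)+m_+-m_-+m_0)$, where $m_\pm$ and $m_0$ count the eigenvalues on $\pm i\mathbb R_{>0}$ and at $0$. Let $\eta_g^{\rm triv}\in\mathbb R$ be the value of $\frac12\eta(0)$ for the trivial line bundle. The refined analytic torsion is
$$\rho_{\rm an}=e^{i\pi\operatorname{rk}E\cdot\eta_g^{\rm triv}}\rho_g,\qquad\text{where}\quad \rho_g=\operatorname{Det}_{\rm gr}(W)\,\rho(C).$$

**The Ray–Singer norm.** Give $H$ the inner product of harmonic forms, and let $|\cdot|$ be the induced norm on $\operatorname{Det}H$. With $\Delta=dd^*+d^*d$, set
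$$\|\cdot\|^{\rm RS}=T\,|\cdot|,\qquad T=\prod_j{\det}'(\Delta|\Omega^j)^{(-1)^jj/2}.$$

### 1.2 Statements

**Theorem A** ([BK, Theorem 11.3]). *For every flat connection,*
$$\|\rho_{\rm an}\|^{\rm RS}=\|\rho_g\|^{\rm RS}=e^{\pi\operatorname{Im}\eta_g}.$$
*In particular, the norm is $1$ if $\nabla$ is Hermitian.*

**Theorem B** ([BK, Proposition 7.8 and Theorem 9.6]). *The element $\rho_g$ is independent of $\lambda$, and $\rho_{\rm an}$ is independent of $g$. If $n\equiv1\pmod 4$, then $\rho_{\rm an}=\rho_g$.*

*Normalization.* As in the later paper [BK2], we write the correction factor using the eta invariant of the trivial bundle. In the arXiv text of [BK] it is written as $\exp(i\pi c\int_NL)$, where $\partial N=M\sqcup M$ and $L$ is the Hirzebruch form. The signature formula [APS, I, Theorem 4.14] gives $\int_NL=\operatorname{sign}N+4\eta_g^{\rm triv}$. So the two factors agree, up to a constant independent of $g$, for $c=\operatorname{rk}E/4$. That text prints $c=\operatorname{rk}E/2$, because it uses the halved eta invariant in the signature formula. Theorem A holds with either coefficient.

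### 1.3 Previous proofs and what is new

Braverman and Kappeler first treated connections close to acyclic Hermitian ones [BK1]. Their proof of Theorem A in general [BK] has three stages:

1. They prove a duality theorem relating $E$ to its dual flat bundle $E'$.
2. They prove a variation formula for the torsion under a deformation of the chirality operator.
3. They apply it to a rotation of the chirality operator on $E\oplus E'$, which joins the squared signature operators to the Hodge Laplacians.

The variation formula also gives their proof of metric independence.

The paper [BK3] gives a shorter construction of the squared torsion, essentially the Cappell–Miller torsion [CM], but still uses that variation formula. Vertman [Ve] and Huang [Hu] extend the theory to manifolds with boundary and to twisted complexes. Braverman and Vertman [BV] use Theorem A as an input. I know of no earlier proof of Theorem A simpler than the one in [BK].

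The theorems are not new; the proof is. It needs none of the three stages above. When $\mathcal B$ is invertible, it runs as follows. Consider
$$R=dd^*+(\Gamma d)^2,\qquad P=(d\Gamma)^2+d^*d ,$$
each made of one half of $\Delta$ and one half of $\mathcal B^2$. Let $x$ be the ratio of the squared torsions defined by $\mathcal B^2$ and by $\Delta$. Both operators are block triangular, which gives $\operatorname{sdet}R=x$ and $\operatorname{sdet}P=x^{-1}$. The product $R^*\,\Gamma P\Gamma$ commutes with $d$, so its superdeterminant is $1$. Hence $\bar xx=1$.

A finite-rank change of $\Gamma$ handles the general case. Using a second metric in $P$ gives metric independence.

The analytic ingredient is the multiplicativity of zeta determinants in odd dimensions, due to Kontsevich and Vishik [KV]. We include a short proof of the case we need, starting from Seeley's calculus. No lemma of [BK] is used, and its duality theorem is neither needed nor reproved. Like [BK], we quote two facts about eta invariants from [Gi]: regularity at $0$ and, for Theorem B only, the statement (7) below.

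## 2. Determinants

We use Seeley's theory [Se; Sh, Chapter II]. Let $Q$ be an invertible elliptic operator of order $q>0$ that is differential up to a smoothing operator. Suppose its principal symbol has no eigenvalue in some closed sector. Then $Q$ has discrete spectrum, with only finitely many eigenvalues in that sector. For a cut in the sector, $Q^{-s}$ is a holomorphic family of classical pseudodifferential operators with $Q^0=1$. It depends smoothly on parameters, and its symbol is given by the usual resolvent recursion.

We put $\zeta_Q(s)=\operatorname{Tr}Q^{-s}=\sum\mu^{-s}$ and $\det Q=e^{-\zeta_Q'(0)}$. In this section all cuts are near the negative axis.

Call an operator *admissible* if it is invertible and is the sum of a smoothing operator and a second-order differential operator whose principal symbol has positive definite real part.

**Lemma 1** (cf. [KV, §4]). *Let $L$ be admissible. Then $\zeta_L(0)=0$. Moreover, $\det(KL)=\det(LK)=\det K\det L$ in each of these cases:*

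1. *$K$ is admissible.*
2. *$K$ is invertible, $K-1$ is smoothing of finite rank, and $\det K$ is the Fredholm determinant.*
3. *$K$ is a bundle map with positive definite real part, and $\det K$ is defined to be $1$.*

*Proof.* Following [KV], call a classical operator $V$ of integer order *odd class* if the homogeneous components of its symbol satisfy $v_j(x,-\xi)=(-1)^jv_j(x,\xi)$, where $j$ is the degree. Differential and smoothing operators are odd class. By the composition formula, the class is closed under products and under inverses of elliptic elements.

Let $V$ be odd class, and let $Q$ be as above, of even order $q$. In a chart, the symbol $v(s)$ of $VQ^{-s}$ has components $v_j(s)$ of degree $j-qs$. The resolvent recursion and the composition formula show that $v_j(s)$ has parity $(-1)^j$ in $\xi$. The kernel of $VQ^{-s}$ on the diagonal is $(2\pi)^{-n}$ times
$$\int_{\mathbb R^n}\Big(v(s)-1_{|\xi|\ge1}\sum_{j\ge-n}v_j(s)\Big)d\xi+\sum_{j\ge-n}\frac1{qs-j-n}\int_{|\xi|=1}v_j(s).\tag{1}$$
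Since $n$ is odd, the sphere integral with $j=-n$ vanishes identically. So (1) is holomorphic at $s=0$, and its value there involves only the symbol $v(0)$ of $V$. Thus
$$\operatorname{TR}V:=\operatorname{Tr}(VQ^{-s})\big|_{s=0}$$
does not depend on $Q$. It is the ordinary trace if $V$ is smoothing. It vanishes if $V$ is a bundle map, because the unit ball has volume $\operatorname{vol}(S^{n-1})/n$. In particular, $\zeta_L(0)=\operatorname{TR}1=0$.

For a smooth family $Q_t$ we have $\partial_t\operatorname{Tr}Q_t^{-s}=-s\operatorname{Tr}(\dot Q_tQ_t^{-1}Q_t^{-s})$. Therefore
$$\partial_t\log\det Q_t=\operatorname{TR}(\dot Q_tQ_t^{-1}).\tag{2}$$
By the two evaluations of TR just made, (2) also holds for families of operators of types 2 and 3.

Put $K_t=(1-t)K+tK_1$, with $K_1=L$ in case 1 and $K_1=1$ otherwise. For complex $t$ near $[0,1]$, the principal symbol $k_t$ has positive real part. By the analytic Fredholm theorem, $K_t$ is invertible outside a discrete set. Join $0$ to $1$ by a smooth path avoiding that set.

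Let $l$ be the principal symbol of $L$. Then $k_tl+u=k_t(l+uk_t^{-1})$ is invertible for $u\ge0$, since the last factor has positive real part. So (2) applies to $K_tL$ and gives
$$\partial_t\log\det(K_tL)=\operatorname{TR}(\dot K_tK_t^{-1})=\partial_t\log\det K_t .$$
Hence $\det(KL)/\det K=\det(K_1L)/\det K_1=\det L$. In case 1 the last step is $\det L^2=(\det L)^2$, which holds because all but finitely many eigenvalues of $L$ have positive real part. Finally, $LK$ is conjugate to $KL$. ∎

For a parity-preserving operator $K$, let $m_K(\mu)$ be the algebraic multiplicity of $\mu$ on the even part minus that on the odd part. Put
$$z_K(s)=\sum_\mu m_K(\mu)\mu^{-s},\qquad\operatorname{sdet}K=e^{-z_K'(0)}.$$
Lemma 1, applied to even and odd forms separately, makes $\operatorname{sdet}$ multiplicative. For factors of types 2 and 3, $\operatorname{sdet}$ means the ratio of the determinants specified there.

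We also need three rules that only count eigenvalues. We apply them to finite-dimensional operators and to direct summands of elliptic operators with discrete spectrum. For these, $K-\mu$ is the direct sum of a finite-dimensional nilpotent operator and a bijection.

- **(a)** Conjugation by a parity-reversing isomorphism inverts $\operatorname{sdet}$. Also, $\operatorname{sdet}K^*=\overline{\operatorname{sdet}K}$.
- **(b)** If $K$ is block triangular, then $\operatorname{sdet}K$ is the product over the diagonal blocks. Indeed, the splitting above lets one lift generalized eigenvectors from a quotient, so multiplicities add.
- **(c)** If $K$ acts on $\Omega$ and commutes with $d$, then $\operatorname{sdet}K=\operatorname{sdet}(K|H)$. Indeed, each generalized eigenspace is a direct summand of the complex, with Euler characteristic $m_K(\mu)$. Its cohomology is the corresponding generalized eigenspace in $H$.

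## 3. Proof of Theorem A

Define
$$\tau=\operatorname{sdet}(\mathcal B^2\,|\,W_+),\qquad\tau_0=\operatorname{sdet}(d^*d\,|\,\Omega/\ker d).$$
Write $z=z_{\mathcal B^2|W_+}$. Since $W^j=W_+^j\oplus dW_+^{j-1}$, telescoping gives
$$z(s)=\sum_j(-1)^{j+1}j\,\zeta_{\mathcal B^2|W^j}(s).$$
Apply Lemma 1 to $\mathcal B^2|W^j$ extended by the identity on $C^j$. It shows that $z$ is regular at $0$ and that $z(0)\in\mathbb Z$. The same telescoping for $\Delta$ gives $\tau_0=T^{-2}$.

Steps 1 and 2 rewrite the definition of $\rho_g$. Step 3 contains the comparison with $\tau_0$.

### Step 1. The large eigenvalues

This is the usual relation between a determinant and an eta invariant (cf. [BK1, §4]). Give the eigenvalues $\mu$ of $\mathcal B|W_\pm^{\rm ev}$ the weight $w=\pm1$. Then $\operatorname{Det}_{\rm gr}(W)=e^{-f'(0)}$, where $f(s)=\sum w\,(w\mu)^{-s}$.

Write $\mu=\varepsilon\nu$ with $\varepsilon=\pm1$ and $\arg\nu\in(-\pi/2,\pi/2]$. The principal symbol is self-adjoint, so $\arg\nu\to0$. Thus, up to the choice of finitely many arguments, $(w\mu)^{-s}$ equals $\nu^{-s}$ if $w\varepsilon=1$, and $e^{-i\pi s}\nu^{-s}$ otherwise. We may therefore take
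$$f(s)=\frac{1+e^{-i\pi s}}2\sum w\,\nu^{-s}+\frac{1-e^{-i\pi s}}2\sum\varepsilon\,\nu^{-s}.$$
The first sum is $z(s/2)$, because $\Gamma$ identifies $W_-^{\rm ev}$ with $W_+^{\rm odd}$. At $s=0$ the second sum is congruent to $2\eta_g$ modulo $\mathbb Z$. Hence
$$-2f'(0)\equiv-z'(0)+i\pi z(0)-2\pi i\eta_g\pmod{i\pi\mathbb Z},$$
and so
$$\operatorname{Det}_{\rm gr}(W)^2=\pm\,\tau\,e^{-2\pi i\eta_g}.\tag{3}$$

### Step 2. The small eigenvalues

Since $\Gamma$ exchanges $C^{\rm ev}$ and $C^{\rm odd}$, we have $\dim H^{\rm ev}=\dim H^{\rm odd}$. Fix a unitary involution $\sigma$ of $H$ exchanging these two spaces. Write
$$C=dA\oplus\iota H\oplus A,$$
where $A=\bigoplus A^j$ and the degree-preserving map $\iota:H\to C$ picks closed representatives. Let $p:\Omega\to H$ be the projection with $p\iota=1$ and kernel $dA\oplus A\oplus W$.

Define a parity-reversing involution $G$ of $\Omega$ by
$$G=\Gamma\ \text{ on }W,\qquad Ga=da,\quad G\,da=a\ \ (a\in A),\qquad G\iota=\iota\sigma .$$
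Then $G-\Gamma$ is smoothing of finite rank, and $pG=\sigma p$.

Put $U=\Gamma G$ and $\kappa=\det(U|C^{\rm ev})$. Since $U=1$ on $W$ and $\Gamma U\Gamma=U^{-1}$, we have $\operatorname{sdet}U=\kappa^2$.

A parity-reversing involution $\gamma$ of a finite-dimensional graded space defines, up to sign, an element $[\gamma]=v\otimes(\gamma v)^{-1}$ of its determinant line. Here $v$ is any volume element of the even part. On $C$ we have $Gv=\kappa\,\Gamma v$, so $[\Gamma]=\pm\kappa[G]$. The definitions in §1.1 give $\rho(C)=\pm\phi_C[\Gamma]$ and $\phi_C[G]=\pm[\sigma]$. Together with (3), this yields
$$\rho_g^{\otimes2}=\pm\,x\,\tau_0\,e^{-2\pi i\eta_g}\,[\sigma]^{\otimes2},\qquad x:=\kappa^2\tau/\tau_0 .\tag{4}$$
Since $\sigma$ is unitary, $\|[\sigma]\|^{\rm RS}=T=\tau_0^{-1/2}$. So it remains to prove that $|x|=1$.

### Step 3. The operator identity

Let $\iota_0:H\to\Omega$ pick harmonic representatives, and let $p_0=\iota_0^*$. Both $p$ and $p_0$ send a closed form to its class. Define
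$$R=dd^*+(Gd)^2+\iota p_0,\qquad P=(dG)^2+d^*d+\iota_0p .$$
Up to smoothing operators, these are differential operators with principal symbol $|\xi|^2$. They preserve the filtration $\operatorname{im}d\subset\ker d\subset\Omega$, with the following diagonal blocks:

| | $\operatorname{im}d$ | $H$ | $\Omega/\ker d$ |
|---|---|---|---|
| $R$ | $dd^*$ | $1$ | $(Gd)^2$ |
| $P$ | $(dG)^2$ | $1$ | $d^*d$ |

On $\Omega/\ker d\cong A\oplus W_+$ we have $(Gd)^2=1\oplus\mathcal B^2$. The parity-reversing isomorphism $d:\Omega/\ker d\to\operatorname{im}d$ conjugates $(Gd)^2$ to $(dG)^2$, and $d^*d$ to $dd^*$. So all the blocks are invertible, and $R$ and $P$ are admissible. Rules (a) and (b) give
$$\operatorname{sdet}R=\tau/\tau_0,\qquad\operatorname{sdet}(\Gamma P\Gamma)=(\operatorname{sdet}P)^{-1}=\tau/\tau_0 .\tag{5}$$

Now put
$$X=GR=Gdd^*+dGd+\iota\sigma p_0,\qquad Y=PG=dGd+d^*dG+\iota_0\sigma p .$$
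Multiplying out, we find
$$\begin{aligned}dX&=dGdd^*=Xd^*,&\qquad X\iota_0&=\iota\sigma,\\ d^*Y&=d^*dGd=Yd,&\qquad Y\iota&=\iota_0\sigma .\end{aligned}\tag{6}$$
The adjoint of $dX=Xd^*$ is $X^*d^*=dX^*$. Therefore
$$d\,X^*Y=X^*d^*Y=X^*Y\,d .$$
The map induced by $X^*Y$ on cohomology is
$$p_0X^*Y\iota=(X\iota_0)^*(Y\iota)=\sigma^*(p_0\iota)^*\sigma=1 .$$
By rule (c), $\operatorname{sdet}(X^*Y)=1$.

On the other hand, $G=\Gamma U$ gives
$$X^*Y=R^*\cdot U^*(\Gamma P\Gamma)U .$$
By Lemma 1 and (5),
$$1=\overline{(\tau/\tau_0)}\cdot\bar\kappa^2\cdot(\tau/\tau_0)\cdot\kappa^2=|x|^2 .$$
This proves the norm formula, for every $\lambda$. If $\nabla$ is Hermitian, then $\mathcal B$ is self-adjoint for the flat metric, so $\eta_g$ is real. ∎

## 4. Proof of Theorem B

### 4.1 Independence of the cutoff

This is the only place where the signs $\mathcal N$ and $\mathcal R$ matter. Raising $\lambda$ moves a finite-dimensional summand $F$, on which $\mathcal B$ is invertible, from $W$ to $C$. We must show that
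$$\rho(C\oplus F)=\operatorname{Det}_{\rm gr}(F)\,\rho(C).$$

Put $m_j=\dim F_+^j=m_{n-1-j}$ and $m=m_{r-1}$. Choose nonzero $e_j\in\det F_+^j$, and define $t_j$ by $\Gamma de_j=t_je_{n-1-j}$. For $j=-1$ and $j=n$, take $e_j=t_j=1$. Put $t=\prod_jt_j^{(-1)^j}$.

The operator $\Gamma d$ exchanges $F_+^j$ and $F_+^{n-1-j}$ for $j<r-1$, and $\Gamma$ identifies $F_-^{\rm ev}$ with $F_+^{\rm odd}$. Hence
$$\operatorname{Det}_{\rm gr}(F)=\frac{\det(\Gamma d\,|\,F_+^{\rm ev})}{\det(-\Gamma d\,|\,F_+^{\rm odd})}=(-1)^{\sum_{j<r-1}m_j+(r-1)m}\,t .$$

Take $c_j\in\det C^j$ with $\Gamma c_j=c_{n-j}$, and set $\hat c_j=de_{j-1}\wedge c_j\wedge e_j$. We use the identities
$$q_k(u+v)=q_k(u)+q_k(v)+uv,\qquad q_k(u)+q_{k+1}(u)=u^2 .$$
Compute $\phi_{C\oplus F}$ using the volume elements $a_j\wedge e_j$. Moving each $de_{j-1}$ past $da_{j-1}$ cancels the cross terms in $\mathcal N(C\oplus F)$. Thus
$$\phi_{C\oplus F}\Big(\bigotimes\hat c_j^{(-1)^j}\Big)=(-1)^{\mathcal N(F)}\phi_C\Big(\bigotimes c_j^{(-1)^j}\Big).$$
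By the symmetry of the $m_j$, we have $\mathcal N(F)\equiv q_r(m)\pmod2$. Next,
$$\Gamma\hat c_j=(-1)^{b_j}\frac{t_{j-1}}{t_{n-1-j}}\,\hat c_{n-j},\qquad b_j=m_{j-1}m_j+(m_{j-1}+m_j)\dim C^j,$$
and
$$\mathcal R(C\oplus F)-\mathcal R(C)=\sum_{j<r}b_j+\sum_{j<r-1}m_j^2+q_1(m).$$
Use $\hat c_j$ and $\Gamma\hat c_j$, for $j<r$, in the definition of $\rho(C\oplus F)$. The $b_j$ cancel, leaving
$$\rho(C\oplus F)=(-1)^{\sum_{j<r-1}m_j+q_1(m)+q_r(m)}\,t\,\rho(C).$$
Since $q_1(m)+q_r(m)\equiv(r-1)m\pmod 2$, this is the required formula.

### 4.2 Independence of the metric

Keep $g$, and with it all adjoints, $\iota_0$, $p_0$, $\tau_0$ and $\sigma$. Let $g'$ be a nearby metric. Carry out Steps 1 and 2 for $g'$ with the same $\sigma$, obtaining $\Gamma',G',U',\iota',p',\kappa',\tau'$. The derivation of (4) did not use that $\sigma$ is unitary. So (4) holds for $g'$, with $x'=\kappa'^2\tau'/\tau_0$.

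Put
$$P'=(dG')^2+d^*d+\iota_0p',\qquad Y'=P'G' .$$
The second formula of (5) and the second line of (6) hold for the primed operators, by the same computations. Hence $X^*Y'$ commutes with $d$ and induces the identity on $H$. Moreover,
$$X^*Y'=R^*\cdot U^*(\Gamma\Gamma')(\Gamma'P'\Gamma')U' .$$
For $g'$ close to $g$, the bundle map $\Gamma\Gamma'$ is close to $1$ and the principal symbol of $P'$ is close to $|\xi|^2$. So Lemma 1 applies to each multiplication and gives $\bar x\,x'=1$. Since $|x|=1$, we get $x'=x$. By (4), the element $(e^{i\pi\eta_g}\rho_g)^{\otimes4}$ is locally constant in $g$.

The theorem of Atiyah–Patodi–Singer and Gilkey [APS, II, Theorem 2.4; Gi, p. 52] states that
$$\eta_g-\operatorname{rk}E\cdot\eta_g^{\rm triv}\ \bmod\mathbb Z\quad\text{is independent of }g.\tag{7}$$
Thus $\rho_{\rm an}^{\otimes4}$ is constant along any smooth path of metrics. It remains to check that $\rho_{\rm an}$ is continuous along the path.

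Near a given parameter value, §4.1 lets us fix a cutoff $\lambda>0$ that is not the modulus of an eigenvalue of $\mathcal B^2$. We can also fix a common cut $\theta$. There are three factors to consider.

- The spaces $C$ form a smooth family of complexes with fixed cohomology, so $\rho(C)$ is continuous.
- The projections onto $W_+$ and $W_-$ equal $(\Gamma d)^2\mathcal B^{-2}$ and $(d\Gamma)^2\mathcal B^{-2}$ on $W$, and vanish on $C$. They are smooth families of pseudodifferential operators. By formula (1), which needs no parity assumption, the function $f(s)$ of Step 1 varies continuously on a small circle about $0$. By Cauchy's formula, so does $\operatorname{Det}_{\rm gr}(W)=e^{-f'(0)}$.
- The number $\eta_g^{\rm triv}$ is continuous, because the operator is self-adjoint and its kernel has constant dimension.

A continuous nonzero function with constant fourth power is constant on an interval. Any two metrics are joined by a segment, so $\rho_{\rm an}$ is independent of $g$.

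Finally, suppose $n\equiv1\pmod4$. Then $r$ is odd, so the signature operator of the trivial bundle anticommutes with complex conjugation. Its spectrum is therefore symmetric, $\eta_g^{\rm triv}=0$, and $\rho_{\rm an}=\rho_g$. ∎
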